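\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pdd}{\mathsf{pdd}}

\title{A Short Proof that Most Patterns Have No Popular Difference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For which patterns must every dense set have a common difference that occurs about as often as it would in a random set? Sah, Sawhney, and Zhao showed that, among patterns with at least three points, only the triples and the symmetric quadruples in $\ZZ$ have this property. For asymmetric quadruples, their proof relies on a computer search and on finding the rational points of several curves of genus one and two.

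We give a short, self-contained proof of their theorem, including the absolute constant for quadruples, that can be checked by hand. Instead of classifying the unwanted terms in a Fourier expansion, we cancel them.
\end{abstract}

\maketitle

\section{Introduction}

A random subset of $[N]=\{1,\dots,N\}$ of density $\alpha$ contains about $\alpha^3N$ three-term progressions of each small common difference. Green~\cite{Green} proved that every set of density $\alpha$ does at least this well, up to $o(N)$, for some nonzero difference. Green and Tao~\cite{GT} proved the analogue for four-term progressions, while an example of Ruzsa~\cite[Appendix]{BHK} rules it out for five terms.

To state the general problem, let $P\subseteq\ZZ^r$ be a finite set, called a \emph{pattern}. Its \emph{popular difference density} is
\[
\pdd_P(\alpha)=\liminf_{N\to\infty}\ \min_{\substack{A\subseteq[N]^r\\ |A|\ge\alpha N^r}}\ \max_{d\in\ZZ\setminus\{0\}}\ \frac{|\{x\in\ZZ^r: x+d\cdot P\subseteq A\}|}{N^r}.
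\]
This quantity is nondecreasing in $\alpha$, and it cannot increase when points are added to $P$. Call a four-point subset of $\ZZ$ \emph{symmetric} if it splits into two pairs with equal sums. The results of \cite{Green,GT} give $\pdd_P(\alpha)=\alpha^{|P|}$ for all triples and all symmetric quadruples in $\ZZ$. Sah, Sawhney, and Zhao proved that this list is complete.

\begin{theorem}[{\cite[Corollary 1.10]{SSZ}}]\label{thm:main}
Let $P\subseteq\ZZ^r$ be a pattern with $|P|\ge3$. If $P$ is neither a triple in $\ZZ$ nor a symmetric quadruple in $\ZZ$, then $\pdd_P(\alpha)<\alpha^{|P|}$ whenever $\alpha>0$ is small enough.
\end{theorem}

We give a new proof. The theorem follows at once from the next three statements, which are summarized in Table~\ref{tab:summary}. The only outside results used are the prime number theorem, the bounded differences inequality, Fej\'er's theorem, and the size of quadratic Gauss sums.

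\begin{table}[ht]
\centering
\begin{tabular}{lll}
Pattern & Bound on $\pdd_P(\alpha)$ & Proof\\
\midrule
At least 3 points in $\ZZ^r$, $r\ge2$ & $(1-c_{|P|})\alpha^{|P|}$ & Section~\ref{sec:high}\\
At least 5 points in $\ZZ$ & $O_{P,C}(\alpha^C)$ for every $C$ & Section~\ref{sec:five}\\
4 points in $\ZZ$, not symmetric & $(1-2^{-47})\alpha^4$ & Section~\ref{sec:four}\\[4pt]
\end{tabular}
\caption{The three cases of Theorem~\ref{thm:main}, for $0<\alpha\le1/2$.}
\label{tab:summary}
\end{table}

We start in higher dimensions, where \cite{SSZ} distinguishes patterns by size, affine dimension, and convexity. A small perturbation of a constant function handles them all.

\begin{theorem}[Two or more dimensions]\label{thm:high}
Let $r\ge2$ and let $P\subseteq\ZZ^r$ be a pattern with $|P|\ge3$. There is $c>0$, depending only on $|P|$, such that $\pdd_P(\alpha)\le(1-c)\alpha^{|P|}$ for $0<\alpha\le1/2$.
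\end{theorem}

Ruzsa's example was extended to arbitrary five-point patterns in \cite{DLMS} for ergodic systems, and in \cite{FSSSZ} for sets of integers. We include a brief proof of the form that we need.

\begin{theorem}[Five or more points; \cite{BHK,FSSSZ}]\label{thm:five}
Let $P\subseteq\ZZ$ be a pattern with $|P|\ge5$, and let $C>0$. Then $\pdd_P(\alpha)<\alpha^C$ whenever $\alpha>0$ is small enough.
\end{theorem}

The remaining case is the hard one. The following is \cite[Theorem 1.6]{SSZ}, with an explicit value for the absolute constant.

\begin{theorem}[Four points]\label{thm:four}
If $P\subseteq\ZZ$ has four points and is not symmetric, then $\pdd_P(\alpha)\le(1-2^{-47})\alpha^4$ for $0<\alpha\le1/2$.
\end{theorem}

The proof in \cite{SSZ} uses a function $F(n^2/p)$, where $p$ is prime and $F$ is a trigonometric polynomial. The density of copies of $P$ with difference $d$ is then asymptotically a trigonometric polynomial in $d^2/p$. It is easy to make its constant term less than $\alpha^4$. The difficulty lies in its oscillating terms, which come from accidental linear relations among the frequencies of $F$. These relations are classified in \cite{SSZ} by running through $9^4$ candidates on a computer, and by using Magma to find the rational points on six curves and on 120 zero-dimensional schemes.

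We start from essentially the same $F$, but never determine which accidents occur. There are boundedly many of them, and each oscillating term can be erased by adding four cosines of very high frequency to $F$. An elementary lemma shows that doing so creates no new accident. In the end every nonzero difference has asymptotically the same count.

To our knowledge this cancellation (Lemmas~\ref{lem:rigid} and~\ref{lem:add}) is new. The other ingredients adapt earlier ideas. Quadratic phases were used by Gowers~\cite{Gowers} to construct uniform sets with few four-term progressions. Before \cite{SSZ}, Bergelson, Tao, and Ziegler~\cite{BTZ} used trigonometric perturbations against generic patterns in an ergodic setting; see \cite[Section 13]{ABB} for the status of the ergodic problem. Torus models like that of Lemma~\ref{lem:torus} appear in \cite{BHK,BTZ,DTZ}, and Shao and Zhang~\cite{SZ} prescribe Fourier coefficients in such a model to study simultaneous popular differences. In Section~\ref{sec:high}, the random signs are an instance of Mandache's construction~\cite{Man}, which followed work of Chu~\cite{Chu}. The bilinear phase there is a version of the nonergodic example in \cite{BHK} and of the dilation trick in \cite[Section 2]{SSZ}. Section~\ref{sec:five} is Ruzsa's variant of Behrend's sphere argument~\cite{Beh}, carried out on a torus as in Green and Wolf~\cite{GW}.

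We have not optimized the constant $2^{-47}$, and the choices made in \cite{SSZ} give a larger one. That paper also obtains faster decay in $\alpha$ for certain families of patterns (its Theorems 1.7--1.9). Our proof does not need those estimates, and we do not reprove them.

\section{From functions to sets}\label{sec:transfer}

Write $\TT=\RR/\ZZ$ and $e(t)=e^{2\pi it}$. Throughout, $p$ is a large prime, and $o(1)$ tends to zero as $p\to\infty$, uniformly in $d\in\FF_p\setminus\{0\}$. For $f\colon\FF_p^r\to\RR$ and a finite set $S\subseteq\ZZ^r$, put
\[
t_S(f,d)=\EE_{x\in\FF_p^r}\prod_{v\in S}f(x+dv).
\]

The bounded differences inequality \cite[Theorem 6.2]{BLM} states that if $Z$ is a function of $n$ independent random variables, and changing any one of them changes $Z$ by at most $c$, then
\begin{equation}\label{eq:bd}
\PP(|Z-\EE Z|>\eta)\le2\exp\bigl(-2\eta^2/(nc^2)\bigr).
\end{equation}
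We use it when $nc^2=O(1/p)$. Taking $\eta=p^{-1/3}$ then shows that any $O(p)$ such functions are simultaneously within $o(1)$ of their means, with probability $1-o(1)$.

The next two lemmas are standard.

\begin{lemma}\label{lem:sample}
Let $P\subseteq\ZZ^r$ be a pattern with $|P|\ge2$, and let $0<\alpha\le1$. Suppose that for every large prime $p$ there is $f\colon\FF_p^r\to[0,1]$ with $\EE f\ge\alpha-o(1)$ and $t_P(f,d)\le\beta+o(1)$ for all $d\ne0$. Then $\pdd_P(\alpha)\le\beta$.
\end{lemma}

\begin{proof}
Given a large $N$, take a prime $p\ge N$ with $p=(1+o(1))N$. Put each $x\in\FF_p^r$ into a set $A$ independently with probability $f(x)$. For $d\ne0$ the points $x+dv$, $v\in P$, are distinct, so $t_P(1_A,d)$ has mean $t_P(f,d)$. Apply \eqref{eq:bd} with $n=p^r$ and $c=|P|p^{-r}$. Some outcome has density at least $\alpha-o(1)$ and satisfies $t_P(1_A,d)\le\beta+o(1)$ for all $d\ne0$.

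View $A$ as a subset of $[p]^r$, intersect it with $[N]^r$, and add $o(N^r)$ points to reach density at least $\alpha$. Each added point lies in at most $|P|$ translates of $d\cdot P$. A nonzero integer $d$ for which such a translate fits in $[N]^r$ is nonzero modulo $p$. So the resulting set contains at most $(\beta+o(1))N^r$ translates of each $d\cdot P$.
\end{proof}

For a pattern $P\subseteq\ZZ$ and a bounded measurable $F\colon\TT^D\to\RR$, define
\[
\Lambda_F(z)=\int_{\TT^D}\int_{\TT^D}\prod_{k\in P}F(x+ky+k^2z)\,dx\,dy\qquad(z\in\TT^D).
\]
If $F$ is a trigonometric polynomial, then orthogonality gives
\begin{equation}\label{eq:fourier}
\Lambda_F(z)=\sum_{b}\Bigl(\prod_{k\in P}\widehat F(b_k)\Bigr)\,e\Bigl(\sum_{k\in P}k^2b_k\cdot z\Bigr),
\end{equation}
where $b=(b_k)_{k\in P}$ runs over tuples of frequencies of $F$ with $\sum_k b_k=\sum_k kb_k=0$.

\begin{lemma}\label{lem:torus}
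Let $P\subseteq\ZZ$ be a pattern with $|P|\ge2$. If $F\colon\TT^D\to[0,1]$ is measurable and $\int F\ge\alpha>0$, then $\pdd_P(\alpha)\le\sup_z\Lambda_F(z)$.
\end{lemma}

\begin{proof}
The Fej\'er means $F'$ of $F$ take values in $[0,1]$, have the same integral as $F$, and converge to $F$ in $L^1$. Also $|\Lambda_F(z)-\Lambda_{F'}(z)|\le|P|\,\|F-F'\|_1$ for every $z$. We may therefore assume that $F$ is a trigonometric polynomial.

Consider the frequencies of $F$, together with the sums $\sum_kb_k$ and $\sum_kkb_k$ over all tuples $b$ of frequencies. Choose $\theta\in\ZZ^D$ orthogonal to none of the nonzero vectors in this finite list, and set $f(n)=F(n^2\theta/p)$. In the expansion of $t_P(f,d)$, the tuple $b$ contributes $\prod_k\widehat F(b_k)$ times
\[
\EE_{n\in\FF_p}\,e\Bigl(\frac{\theta}{p}\cdot\Bigl(n^2\sum_kb_k+2nd\sum_kkb_k+d^2\sum_kk^2b_k\Bigr)\Bigr).
\]
Let $p$ be large and $d\ne0$. If $\sum_kb_k\ne0$, this average is a normalized Gauss sum, of modulus $p^{-1/2}$. If $\sum_kb_k=0$ but $\sum_kkb_k\ne0$, it vanishes. The other tuples are those in \eqref{eq:fourier}, so $t_P(f,d)=\Lambda_F(d^2\theta/p)+o(1)$. Likewise $\EE f=\int F+o(1)$. Now apply Lemma~\ref{lem:sample}.
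\end{proof}

\section{Patterns in two or more dimensions}\label{sec:high}

Here we prove Theorem~\ref{thm:high}. It suffices to find a function whose correlations along $P$ first appear at order three, and with a negative sign.

\begin{lemma}\label{lem:triple}
Let $r\ge2$ and let $P\subseteq\ZZ^r$ be a pattern with $|P|\ge3$. For every large prime $p$ there is $g\colon\FF_p^r\to[-1,1]$ such that, for all $d\ne0$,
\begin{enumerate}
\item $t_S(g,d)=o(1)$ for every $S\subseteq P$ with one or two points;
\item $t_S(g,d)\le o(1)$ for every $S\subseteq P$ with three points;
\item $t_S(g,d)\le-6^{-3}+o(1)$ for some $S\subseteq P$ with three points.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Collinear patterns.} After a translation and a change of basis of $\ZZ^r$, we may assume that $P$ lies on the first axis, and we identify it with a set of integers. Choose distinct $k_1,k_2,k_3\in P$, let $(b_1,b_2,b_3)=(k_2-k_3,\,k_3-k_1,\,k_1-k_2)$, and set
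\[
g(x)=-\frac16\sum_{j=1}^3\bigl(e(b_jx_1x_2/p)+e(-b_jx_1x_2/p)\bigr).
\]
Then $t_S(g,d)$ is $(-1/6)^{|S|}$ times a sum of averages
\[
\EE_{x_1,x_2}\,e\Bigl(\frac{x_2}{p}\Bigl(x_1\sum_{k\in S}\beta_k+d\sum_{k\in S}k\beta_k\Bigr)\Bigr),\qquad\beta_k\in\{\pm b_1,\pm b_2,\pm b_3\}.
\]
Such an average equals $1$ if $\sum\beta_k=\sum k\beta_k=0$, and otherwise equals $0$ or $1/p$. The first alternative cannot occur when $S$ has one or two points, since the $\beta_k$ are nonzero. It does occur for $S=\{k_1,k_2,k_3\}$ and $\beta_{k_j}=b_j$. All three claims follow.

\emph{Noncollinear patterns.} Choose a nondegenerate triangle $v_1,v_2,v_3$ in $P$. For each $i$, choose an integer linear form $\ell_i$ that vanishes on the direction of the side opposite $v_i$, and on no vector of $P-P$ outside that direction. A generic form annihilating that direction will do. No nonzero vector of $P-P$ is annihilated by two of the forms, and this remains true modulo large $p$.

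Take independent uniform signs $\xi_{i,s}\in\{\pm1\}$ for $i\in\{1,2,3\}$ and $s\in\FF_p$. Put $X_i(x)=\xi_{i,\ell_i(x)}$ and
\[
g=-\tfrac13(X_2X_3+X_1X_3+X_1X_2).
\]
Expand $t_S(g,d)$. Each resulting product of signs has expectation $0$ or $1$, which gives (2) in expectation. When $S$ has one or two points, every product contains some sign exactly once, by the choice of the forms. This gives (1) in expectation. For $S=\{v_1,v_2,v_3\}$, the product
\[
(X_2X_3)(x+dv_1)\,(X_1X_3)(x+dv_2)\,(X_1X_2)(x+dv_3)
\]
is identically $1$, so $t_S(g,d)$ has expectation at most $-1/27$.

Changing one of the $3p$ signs alters $g$ at no more than $p^{r-1}$ points, and hence alters each $t_S(g,d)$ by $O(1/p)$. By \eqref{eq:bd}, some choice of signs satisfies (1)--(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Let $\varepsilon=6^{-3}2^{-|P|-1}$ and $f=\alpha(1+\varepsilon g)$, with $g$ from Lemma~\ref{lem:triple}. Then $0\le f\le1$ and $\EE f=\alpha+o(1)$. For $d\ne0$,
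\[
\frac{t_P(f,d)}{\alpha^{|P|}}=\sum_{S\subseteq P}\varepsilon^{|S|}t_S(g,d)\le1-6^{-3}\varepsilon^3+2^{|P|}\varepsilon^4+o(1)=1-\frac{\varepsilon^3}{432}+o(1).
\]
Lemma~\ref{lem:sample} completes the proof.
\end{proof}

\section{Five-point patterns in one dimension}\label{sec:five}

A nonconstant quadratic curve meets a sphere at no more than four parameter values. We apply an approximate form of this fact to a thin spherical shell.

\begin{proof}[Proof of Theorem~\ref{thm:five}]
We may assume that $|P|=5$. Fix an integer $D>4C$, and let implied constants depend on $P$ and $D$. The vectors $(q(k))_{k\in P}$, for real polynomials $q$ of degree at most two, form a subspace defined by two equations $\sum_kc_kv_k=0$ with integer coefficients. Choose $\rho>0$ so that $\rho\sum_k|c_k|<1$ for both equations.

Let $\delta=2D\rho^{-D}\alpha$, and take $\alpha$ small enough that $\delta\le1$. The cube $[0,\rho)^D$ is covered by at most $2D/\delta$ shells of the form
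\[
B=\{v\in[0,\rho)^D:R\le|v|^2<R+\delta\}.
\]
One of them has volume at least $\alpha$. Regard it as a subset of $\TT^D$.

Fix $z$, and suppose that $x+ky+k^2z$ has a representative $v_k\in B$ for every $k\in P$. For each of the two equations, the coordinates of $\sum_kc_kv_k$ are integers of absolute value less than $1$, so they vanish. Hence $v_k=q(k)$ for some $q(t)=q_0+q_1t+q_2t^2$ with $q_i\in\RR^D$, and $|q_i|=O(1)$ by interpolation.

The polynomial $|q(t)|^2-R$ has degree at most four and is $O(\delta)$ at the five points of $P$. So all of its coefficients are $O(\delta)$. Those of $t^4$ and $t^2$ give
\[
|q_2|^2=O(\delta),\qquad|q_1|^2+2q_0\cdot q_2=O(\delta).
\]
Thus $|q_1|$ and $|q_2|$ are $O(\delta^{1/4})$. For fixed distinct $j,k\in P$, it follows that
\[
(j-k)y+(j^2-k^2)z\equiv v_j-v_k\pmod{\ZZ^D}
\]
lies within $O(\delta^{1/4})$ of zero. The left side is uniformly distributed on $\TT^D$ when $y$ is, so $\Lambda_{1_B}(z)=O(\delta^{D/4})$ uniformly in $z$. By Lemma~\ref{lem:torus}, $\pdd_P(\alpha)=O(\alpha^{D/4})$, which is less than $\alpha^C$ for small $\alpha$.
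\end{proof}

\section{Asymmetric four-point patterns in one dimension}\label{sec:four}

Throughout this section, $P\subseteq\ZZ$ has four points and is not symmetric. Theorem~\ref{thm:four} follows by applying Lemma~\ref{lem:torus} to $\alpha F$, where $F$ is given by the next proposition.

\begin{proposition}\label{prop:flat}
There is a trigonometric polynomial $F\colon\TT\to[0,2]$ with $\int F=1$ such that $\Lambda_F(z)=1-2^{-47}$ for every $z\in\TT$.
\end{proposition}

Call a vector $b=(b_k)_{k\in P}$, with entries in $\QQ$ or in $\QQ[T]$, a \emph{relation} if $\sum_kb_k=\sum_kkb_k=0$. Write $Q(b)=\sum_kk^2b_k$. Any two entries of a relation determine the other two, so a nonzero relation has at most one zero entry. For each $m\in P$, a relation satisfies
\begin{equation}\label{eq:three}
\sum_{k\ne m}(k-m)b_k=0.
\end{equation}
By Lagrange interpolation, the rational relations with $Q(b)=0$ are exactly the multiples of the vector $a$ given by
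\[
a_k=\frac{M}{\prod_{j\in P\setminus\{k\}}(k-j)}.
\]
Here $M$ is a positive integer chosen to make every $a_k$ an integer.

An example shows the plan. For $P=\{0,1,2,4\}$ we have $a=(-3,8,-6,1)$. A polynomial with frequencies $0,\pm1,\pm3,\pm6,\pm8$ also admits the relation $b=(3,-6,3,0)$, which puts an unwanted multiple of $e(6z)$ into \eqref{eq:fourier}. But
\[
b+Ta=(3-3T,\ -6+8T,\ 3-6T,\ T)
\]
is a relation with $Q=6$ for every $T$. For large $T$ its entries are unused frequencies, and we can choose their coefficients to cancel the unwanted term. We must check that the new frequencies take part in no other relation.

\begin{lemma}\label{lem:rigid}
Let $b$ be a rational relation with $Q(b)\ne0$, and let $u=b+Ta$, where $T$ is an indeterminate. Then the polynomials $u_k$ are nonconstant and pairwise nonproportional. Moreover, let $w$ be a relation each of whose entries is either a constant or one of the $\pm u_k$. If some entry of $w$ is nonconstant, then $w=\pm u$.
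\end{lemma}

\begin{proof}
Each $u_k$ has degree one. If two of them had a common root $T_0$, then the relation $b+T_0a$ would have two zero entries and so would vanish, contradicting $Q(b)\ne0$. Thus the $u_k$ are pairwise independent over $\QQ$. In particular, up to scaling, the only linear dependence among any three of them is the one given by \eqref{eq:three}.

The coefficients of $T$ in $w$ form a nonzero relation, so $w$ has at most one constant entry. Let $m$ be its position if it exists, and let $m=\min P$ otherwise. For $k\ne m$, write $w_k=\varepsilon_ku_{\sigma(k)}$ with $\varepsilon_k=\pm1$. By \eqref{eq:three},
\begin{equation}\label{eq:dep}
\sum_{k\ne m}\varepsilon_k(k-m)\,u_{\sigma(k)}=0.
\end{equation}

\emph{The map $\sigma$ is injective.} It cannot take exactly two values, since one of them would occur only once in \eqref{eq:dep}, contradicting pairwise independence. Suppose that it takes a single value $j$. Then $w_m=-\sum_{k\ne m}w_k$ is an odd multiple of $u_j$, so it must be $\pm u_j$. Now $w/u_j$ is a relation with entries $\pm1$, and it splits $P$ into two pairs with equal sums. This is excluded.

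\emph{The map $\sigma$ preserves the distance to $m$.} Let $m'$ be the point of $P$ missed by $\sigma$. Comparing \eqref{eq:dep} with the unique dependence among the $u_j$, $j\ne m'$, gives a nonzero $\lambda\in\QQ$ with
\[
\varepsilon_k(k-m)=\lambda(\sigma(k)-m')\qquad(k\ne m).
\]
The differences $k-m$ and the differences $\sigma(k)-m'$ generate the same subgroup of $\ZZ$, namely the one generated by $P-P$. Hence $\lambda=\pm1$, and after possibly negating $w$ we have $\lambda=1$. Squaring and summing gives
\[
0=\sum_{k\in P}\bigl((k-m)^2-(k-m')^2\bigr)=2(m'-m)\Bigl(\sum_{k\in P}k-2m-2m'\Bigr).
\]
Since $P$ is not symmetric, $m'=m$. Therefore $\sigma(k)-m=\varepsilon_k(k-m)$ for all $k\ne m$.

\emph{Every sign $\varepsilon_k$ is $+1$.} Otherwise $P=\{m,\,m+s,\,m-s,\,m+t\}$ for some $s,t$, with $w_{m\pm s}=-u_{m\mp s}$ and $w_{m+t}=u_{m+t}$. Here $m\ne\min P$, so $w_m$ is constant. On the other hand,
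\[
w_m=u_{m+s}+u_{m-s}-u_{m+t}=-(u_m+2u_{m+t}),
\]
and the coefficient of $T$ in $u_m+2u_{m+t}$ is
\[
a_m+2a_{m+t}=\frac{M}{s^2t}+\frac{2M}{t(t^2-s^2)}=\frac{M(s^2+t^2)}{s^2t(t^2-s^2)}\ne0.
\]
This is a contradiction.

So $\sigma$ is the identity, and the relations $w$ and $u$ agree in three entries. Hence $w=u$.
\end{proof}

As a result, we can adjust one oscillating term of $\Lambda_F$ and leave all the other terms alone.

\begin{lemma}\label{lem:add}
Let $F$ be a real trigonometric polynomial on $\TT$, let $b$ be an integer relation with $Q(b)\ne0$, and let $\kappa\in\RR$. There is a real trigonometric polynomial $G$ with $\int G=0$ and $\|G\|_\infty\le8|\kappa|^{1/4}$ such that
\[
\Lambda_{F+G}(z)=\Lambda_F(z)+2\kappa\cos(2\pi Q(b)z)\qquad\text{for all }z\in\TT.
\]
\end{lemma}

\begin{proof}
Let $u=b+Ta$. Let $\Sigma\subseteq\ZZ[T]$ consist of $0$, the frequencies of $F$, and the eight polynomials $\pm u_k$. Since $\Sigma$ is finite, every sufficiently large integer $T_0$ has two properties. Distinct elements of $\Sigma$ take distinct values at $T_0$, and a tuple in $\Sigma^P$ becomes a relation at $T_0$ only if it is already a relation in $\ZZ[T]$.

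Choose numbers $\tau_k=\pm|\kappa|^{1/4}$ with $\prod_{k\in P}\tau_k=\kappa$, and set
\[
G(x)=\sum_{k\in P}2\tau_k\cos\bigl(2\pi u_k(T_0)x\bigr).
\]
By Lemma~\ref{lem:rigid}, the expansion \eqref{eq:fourier} for $F+G$ consists of the terms for $F$ and the two terms indexed by $\pm u(T_0)$. These two have coefficient $\kappa$, and $Q(u(T_0))=Q(b)$ because $Q(a)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
We first check that the smallest value of $|a_k|$ is attained only once. Write $P=\{k_1<k_2<k_3<k_4\}$ and $d_{ij}=|k_i-k_j|$. Since $P$ is not symmetric, $d_{12}\ne d_{34}$. Say $d_{12}<d_{34}$; the other case is the mirror image. Then
\[
d_{12}<d_{34},\qquad d_{13}<d_{24},\qquad d_{23}<d_{14}.
\]
Fix $i\le3$. Multiply the two inequalities whose left sides involve $i$, and then multiply by $d_{i4}$. This gives $\prod_{j\ne i}d_{ij}<d_{14}d_{24}d_{34}$, that is, $|a_{k_4}|<|a_{k_i}|$.

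Let $\gamma=2^{-12}$ and $\Omega=\{\pm a_k:k\in P\}$. Define
\[
F_0(x)=1+\sum_{\xi\in\Omega}\gamma_\xi\,e(\xi x),\qquad
\gamma_\xi=\begin{cases}-\gamma&\text{if }\xi=\pm a_{k_4},\\ \phantom{-}\gamma&\text{otherwise.}\end{cases}
\]
The terms of \eqref{eq:fourier} for $F_0$ are indexed by the relations with entries in $\Omega\cup\{0\}$. There are at most $9^2$ of these, since two entries determine a relation.

A nonzero one with $Q=0$ has the form $\lambda a$, with all its entries in $\Omega$. Its largest entry in absolute value shows that $|\lambda|\le1$, and its smallest shows that $|\lambda|\ge1$. So the relations with $Q=0$ are $0$ and $\pm a$, and together they contribute $1-2\gamma^4$.

The others form at most $(9^2-3)/2=39$ pairs $\pm b$. Each has at least three nonzero entries, so its coefficient $\kappa_b=\prod_k\widehat{F_0}(b_k)$ is real and satisfies $|\kappa_b|\le\gamma^3$. Thus
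\[
\Lambda_{F_0}(z)=1-2\gamma^4+\sum_{b}2\kappa_b\cos(2\pi Q(b)z),
\]
where the sum has at most $39$ terms and $Q(b)\ne0$ in each.

Apply Lemma~\ref{lem:add} to these terms one after another, with $\kappa=-\kappa_b$. The resulting polynomial $F$ has $\int F=1$ and $\Lambda_F\equiv1-2\gamma^4=1-2^{-47}$. Finally,
\[
\|F-1\|_\infty\le8\gamma+39\cdot8\gamma^{3/4}\le320\cdot2^{-9}<1,
\]
so $F$ takes values in $[0,2]$.
\end{proof}

This proves Theorem~\ref{thm:four}, and with it Theorem~\ref{thm:main}.

\begin{remark}
The usual tensor power trick turns the constant saving into a power saving. For $0<\alpha\le1/2$, let $D=\lfloor\log_2(1/\alpha)\rfloor\ge\frac12\log_2(1/\alpha)$. The function $\alpha F(x_1)\cdots F(x_D)$ takes values in $[0,1]$, so Lemma~\ref{lem:torus} gives
\[
\pdd_P(\alpha)\le(1-2^{-47})^D\alpha^4\le\alpha^{4+2^{-48}}
\]
for every asymmetric four-point pattern $P\subseteq\ZZ$.
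\end{remark}

\end{document}
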